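# Spreading balls out - Optimal partial coverings and quantizers with at most $n+1$ centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $N\le n+1$ congruent balls in $\mathbb E^n$ cover the largest possible part of a given ball when their centers form a regular simplex concentric with it. We also show that, for every such $N$, a regular simplex is the unique optimal $N$-point quantizer of the standard normal distribution. Both facts come from one theorem on rotation invariant densities, in which the centers are unconstrained. For smooth densities the theorem also excludes all other local optima.

## 1. Introduction

Let $\mathbf p=(p_1,\dots,p_N)$ be a configuration of $N\ge2$ points in $\mathbb E^n$, where $n\ge 2$. We call $\mathbf p$ a *centered simplex* of radius $\varrho$ if $|p_i|=\varrho$ for all $i$ and $\langle p_i,p_j\rangle=-\varrho^2/(N-1)$ for $i\ne j$. For $\varrho>0$ such a configuration exists exactly when $N\le n+1$, and it is unique up to an orthogonal map. We write it as $\varrho\mathbf u=(\varrho u_1,\dots,\varrho u_N)$. Let $B(p,r)$ be the closed ball with center $p$ and radius $r$, and let $\mathsf E$ denote expectation.

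The planar form of the following problem was posed by Connelly in 2008 (see [10]).

**Problem 1.** *Given $N$, $r$ and $R$, find the configuration that maximizes*
$$\operatorname{Vol}_n\Big[B(0,R)\cap\bigcup_{i=1}^N B(p_i,r)\Big].$$

The next one is the basic problem of vector quantization [11]. For $\alpha=2$ its solutions are the principal points of Flury [8].

**Problem 2.** *Given $N$, an exponent $\alpha\ge1$ and a rotation invariant random vector $X$ in $\mathbb E^n$, find the configuration that minimizes*
$$\mathsf E\min_{1\le i\le N}|X-p_i|^\alpha .$$

We solve Problem 1 for all $N\le n+1$, all dimensions and all radii. We solve Problem 2 for all $N\le n+1$ and all $\alpha\ge1$, when the density of $X$ is a nonincreasing log-concave function of $|x|^2$. This includes the standard normal distribution and the uniform distribution in a ball. In every case the answer is a centered simplex.

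In [17] Szalkai solved Problem 1 for three disks in the plane, and in [10] Gáspár, Tarnai and Hincz studied five disks numerically. On the line, Kieffer [12] and others proved that a log-concave density has only one locally optimal quantizer. In [19] Tarpey, Li and Flury studied principal points of elliptical distributions, and in [18] Tarpey compared symmetric patterns of critical configurations. As far as we know, neither problem had been solved for general $N\le n+1$, even for the normal distribution with $\alpha=2$.

The closest recent work concerns centers that are required to lie on one sphere about the origin. In [14] Mulgund proved the weak simplex conjecture, and in [15] he proved that the regular simplex gives the stochastically largest maximum of Gaussian variables of unit variance. Then the spherical cap conjecture, discussed in [2], was proved in [20]: at most $n+1$ congruent caps cover the most area of $\mathbb S^{n-1}$ when their centers form a centered simplex. By slicing with concentric spheres, this settles Problems 1 and 2 under the extra constraint $|p_1|=\dots=|p_N|$. Removing such a constraint is not a formality. In the closely related channel coding problem, Steiner showed that unequal norms can beat the simplex (see [2]). We do not use the results of [14], [15] or [20].

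Our method comes from the proof of the planar Kneser–Poulsen conjecture by Bezdek and Connelly [4]. They join two configurations by half circles in a higher dimension, integrate over two additional coordinates, and apply the formula of Csikós [6], which expresses a derivative by the walls between Voronoi cells. We apply the half circle motion to a configuration and its own mirror image. It turns one Voronoi cell into the reflection of a neighboring cell. Along this motion a certain integral is convex, by an argument of Busemann [5] and Ball [3], and its derivatives at the two ends are given by walls. The resulting inequality is opposite to the one that an optimal configuration must satisfy, and this forces the two cells to be mirror images.

## 2. Connecting a configuration to its mirror image

Put $p_0=0$. Suppose that $p_1\neq p_2$, and let $d=|p_1-p_2|$ and $e=(p_1-p_2)/d$. Let $H$ be the hyperplane that bisects $p_1p_2$, and let $x^*$ be the reflection of $x$ in $H$. Let $s(x)$ be the signed distance from $x$ to $H$, so that $s(p_1)=d/2$ and $s(p_2)=-d/2$.

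For $q\in\mathbb E^n$ and $0\le\lambda\le1$ define
$$q(\lambda)=\Big((1-\lambda)q+\lambda q^*,\ 2\sqrt{\lambda(1-\lambda)}\;s(q)\Big)\in\mathbb E^{n+1}.$$
With $\lambda=\sin^2(\pi t/2)$, this is the motion in Lemma 1 of [4], which goes back to Alexander [1]. We hold $p_1$ and $p_2$ fixed and move all the other points, the origin included. For $k\in\{0,3,\dots,N\}$ and $x\in\mathbb E^n$ put
$$v_k^\lambda(x)=|x-p_k(\lambda)|^2-|x-p_1|^2 .$$

**Lemma 1.** (a) *The function $v_k^\lambda$ is affine in $x$, and*
$$v_k^\lambda(x)=v_k^0(x)+4\lambda\,s(x)\,s(p_k). \tag{1}$$

(b) *Let $\lambda=(1-\theta)\lambda_0+\theta\lambda_1$ with $\lambda_0,\lambda_1\in[0,1]$ and $0<\theta<1$. Given $s_0,s_1>0$, define*
$$\frac1s=\frac{1-\theta}{s_0}+\frac{\theta}{s_1},\qquad \beta_0=\frac{(1-\theta)s}{s_0},\qquad\beta_1=\frac{\theta s}{s_1}. \tag{2}$$
*If $s(x_0)=s_0$ and $s(x_1)=s_1$, then the convex combination $x=\beta_0x_0+\beta_1x_1$ satisfies $s(x)=s$ and*
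$$v_k^\lambda(x)=\beta_0v_k^{\lambda_0}(x_0)+\beta_1v_k^{\lambda_1}(x_1).$$

*Proof.* For $x\in\mathbb E^n$ we have
$$|x-q(\lambda)|^2=(1-\lambda)|x-q|^2+\lambda|x-q^*|^2=|x-q|^2+4\lambda s(x)s(q).$$
This gives (a). Part (b) follows from (1), because $\beta_0+\beta_1=1$, $\ \beta_0s_0+\beta_1s_1=s$ and $\beta_0\lambda_0s_0+\beta_1\lambda_1s_1=\lambda s$. ∎

## 3. Main results

A *profile* is a nonincreasing log-concave function $g:[0,\infty)\to[0,\infty)$ with $0<\int g<\infty$. Every profile satisfies $g(w)\le Ce^{-cw}$ for some positive constants. We call $g$ *smooth* if it is continuously differentiable and strictly decreasing, and $|g'|$ satisfies a bound of the same form. The normal distribution has the smooth profile $e^{-w/2}$.

A *cost* is a continuously differentiable function $F:[0,\infty)\to[0,\infty)$ whose derivative is positive and log-concave on $(0,\infty)$. The powers $t^\alpha$ with $\alpha\ge1$ are costs. Define
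$$D(\mathbf p)=\int_{\mathbb E^n}F\Big(\min_{1\le i\le N}|x-p_i|\Big)\,g(|x|^2)\,dx .$$
A configuration is *critical* if its points are distinct and the gradient of $D$ vanishes there.

**Theorem 1.** *Let $g$ be a smooth profile, let $F$ be a cost, and let $N\le n+1$.*

(a) *A critical configuration of affinely independent points is a centered simplex.*

(b) *If a critical configuration $\mathbf p$ is not a centered simplex, then there are $\mathbf z\in(\mathbb E^n)^N$ and $c>0$ such that $D(\mathbf p+t\mathbf z)\le D(\mathbf p)-ct^2$ for all small $t$.*

(c) *The function $D$ attains its minimum, and every local minimizer is a centered simplex of positive radius.*

**Theorem 2.** *Let $g$ be any profile and let $N\le n+1$. Let $F$ be either $t^\alpha$ with $\alpha\ge1$, or the indicator function of $(r,\infty)$ with $r>0$. Then the minimum of $D$ is attained at a centered simplex of some radius $\varrho\ge0$.*

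Both theorems are proved in Section 7. The first corollary answers Problem 1.

**Corollary 1.** *Let $N\le n+1$ and $r,R>0$. There is a $\varrho\ge0$ such that every configuration $\mathbf p$ of $N$ points satisfies*
$$\operatorname{Vol}_n\Big[B(0,R)\cap\bigcup_{i=1}^N B(p_i,r)\Big]\le\operatorname{Vol}_n\Big[B(0,R)\cap\bigcup_{i=1}^N B(\varrho u_i,r)\Big].$$
*Likewise, the standard Gaussian measure of $\bigcup_iB(p_i,r)$ is maximized by a centered simplex.*

*Proof.* Use Theorem 2 with the indicator function of $[0,R^2]$, or with $e^{-w/2}$, as the profile. ∎

For the mean squared error the optimum is explicit.

**Corollary 2.** *Let $X$ have a density proportional to $g(|x|^2)$ for some profile $g$, and let $N\le n+1$. Then*
$$\min_{\mathbf p}\ \mathsf E\min_i|X-p_i|^2=\mathsf E|X|^2-\varrho^2,\qquad\text{where }\ \varrho=\mathsf E\max_i\langle X,u_i\rangle,$$
*and $\varrho\mathbf u$ is optimal. If $X$ is standard normal, the minimum equals*
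$$n-\frac{N}{N-1}\Big(\mathsf E\max_{1\le i\le N}Z_i\Big)^2,$$
*where $Z_1,\dots,Z_N$ are independent standard normal variables.*

*Proof.* The error of $t\mathbf u$ is $\mathsf E|X|^2-2t\varrho+t^2$, so the first claim follows from Theorem 2. In the normal case, the vector $(\langle X,u_i\rangle)_i$ has the same distribution as $\sqrt{N/(N-1)}\,(Z_i-\bar Z)_i$, where $\bar Z$ is the average of the $Z_i$. ∎

**Corollary 3.** *Let $g$ be a smooth profile, let $F(t)=t^\alpha$ with $\alpha\ge1$, and let $N\le n+1$. Up to orthogonal maps, $D$ has exactly one local minimizer. It is also the only critical configuration of affinely independent points.*

*Proof.* The Voronoi cell $C_1$ of $\varrho u_1$ in $\varrho\mathbf u$ does not depend on $\varrho>0$. Therefore $D(\varrho\mathbf u)=N\int_{C_1}|x-\varrho u_1|^\alpha g(|x|^2)\,dx$ is strictly convex in $\varrho$. Now apply Theorem 1. ∎

For $\alpha=2$ the critical configurations are the fixed points of Lloyd's algorithm. So every fixed point other than the optimal one is affinely dependent and has a direction of second order descent.

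## 4. Integral formulas

In Sections 4, 5 and 6 the profile is smooth, $F$ is a cost, and $N$ is arbitrary. The letters $C$ and $c$ denote positive constants that may change from line to line.

We use two standard facts. The first is Prékopa's theorem [16]: integrating a log-concave function over some of its variables gives a log-concave function. The second is the Prékopa–Leindler inequality [16], with the equality case due to Dubuc [7].

**Lemma 2.** *Let $\beta_0,\beta_1>0$ with $\beta_0+\beta_1=1$. Let $f_0,f_1,f$ be nonnegative integrable functions on $\mathbb E^m$ such that $f(\beta_0y_0+\beta_1y_1)\ge f_0(y_0)^{\beta_0}f_1(y_1)^{\beta_1}$ for all $y_0,y_1$. Then*
$$\int f\ge\Big(\int f_0\Big)^{\beta_0}\Big(\int f_1\Big)^{\beta_1}.$$
*If the three integrals are equal and positive, then there is a vector $z$ such that $f_0(y)=f(y+\beta_1z)=f_1(y+z)$ for almost every $y$.*

Extend $g$ to negative arguments by the value $g(0)$. The extension is still nonincreasing and log-concave. For $t\ge0$ and real $v$ define
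$$\omega(t,v)=\int_t^\infty F'(\tau)\,g(\tau^2+v)\,d\tau .$$

**Lemma 3.** *The function $\omega$ is log-concave. On the region $t^2+v\ge0$ it is positive and continuously differentiable, it is strictly decreasing in each variable, and*
$$\omega+|\omega_t|+|\omega_v|\le Ce^{Ct-c(t^2+v)}. \tag{3}$$

*Proof.* Since $g$ is nonincreasing and log-concave, $g(\tau^2+v)$ is log-concave in $(\tau,v)$. Hence $\mathbf 1_{\{\tau\ge t\}}F'(\tau)g(\tau^2+v)$ is log-concave in $(t,\tau,v)$, and Prékopa's theorem applies. On the given region,
$$\omega_t=-F'(t)g(t^2+v),\qquad \omega_v=\int_t^\infty F'(\tau)g'(\tau^2+v)\,d\tau<0 .$$
Log-concavity gives $F'(\tau)\le Ce^{C\tau}$. To obtain (3), put $\tau=t+\sigma$ and use $\tau^2\ge t^2+\sigma^2$. ∎

To the point $p_i$ we attach the weight
$$h_i(x)=\omega\big(|x-p_i|,\ |x|^2-|x-p_i|^2\big).$$
This is where the two additional coordinates of [4] enter. Polar coordinates in $\mathbb E^2$ show that
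$$h_i(x)=\frac1{2\pi}\int_{\mathbb E^2}\frac{F'(|(x,y)-p_i|)}{|(x,y)-p_i|}\;g\big(|(x,y)|^2\big)\,dy ,$$
where $p_i$ is regarded as a point of $\mathbb E^{n+2}$.

## 5. A formula of Csikós type

Let the points of $\mathbf p$ be distinct. Let $C_i$ be the Voronoi cell of $p_i$, and let $W_{ij}=C_i\cap C_j$ be the wall between two cells. On this wall $h_i=h_j$. Define
$$w_{ij}=\frac1{|p_i-p_j|}\int_{W_{ij}}h_i,\qquad b_i=-2\int_{C_i}\omega_v\big(|x-p_i|,\,|x|^2-|x-p_i|^2\big)\,dx,\qquad m_i=b_i-\sum_{j\ne i}w_{ij}.$$
Here $1\le i,j\le N$, and walls are integrated with respect to $(n-1)$-dimensional volume. We have $b_i>0$ and $w_{ij}=w_{ji}\ge0$. Moreover, $w_{ij}>0$ exactly when $W_{ij}$ has dimension $n-1$.

Let $M=M(\mathbf p)$ be the symmetric $N\times N$ matrix with diagonal entries $m_i$ and off-diagonal entries $w_{ij}$. It plays the role of a stress matrix in rigidity theory. The following is a weighted version of the formula in [6].

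**Theorem 3.** *On the set of configurations of distinct points, $M$ is continuous, $D$ is continuously differentiable, and*
$$\nabla_{p_i}D=\sum_{j\neq i}w_{ij}(p_j-p_i)+b_ip_i=\sum_{j=1}^NM_{ij}\,p_j. \tag{4}$$

*Proof.* The hyperplanes that bisect $p_ip_j$, for fixed $i$ and different $j$, are distinct. So the boundaries of the cells and the relative boundaries of the walls are null sets. The continuity of $M$ follows from (3) and dominated convergence.

Almost every $x$ has only one nearest center, and so
$$\nabla_{p_i}D=-\int_{C_i}F'(|x-p_i|)\,g(|x|^2)\,\frac{x-p_i}{|x-p_i|}\,dx .$$
The function $h_i$ is locally Lipschitz, and for $x\neq p_i$
$$\nabla h_i=-F'(|x-p_i|)\,g(|x|^2)\,\frac{x-p_i}{|x-p_i|}+2\omega_v\,p_i .$$
Thus $\nabla_{p_i}D=\int_{C_i}\nabla h_i+b_ip_i$. The outer unit normal of $C_i$ on $W_{ij}$ is $(p_j-p_i)/|p_j-p_i|$, so the divergence theorem gives (4). ∎

**Lemma 4.** *Let $\mathbf p$ be critical and let $N\le n+1$.*

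(a) *If the linear span of $\mathbf p$ has dimension at least $N-1$, then $M$ is positive semidefinite.*

(b) *If $M$ is not positive semidefinite, then there are $\mathbf z$ and $c>0$ such that $D(\mathbf p+t\mathbf z)\le D(\mathbf p)-ct^2$ for all small $t$.*

*Proof.* (a) By (4), the kernel of $M$ has dimension at least $N-1$, so $M$ has rank at most one. The sum of its entries is $\sum_i b_i>0$. Hence $M$ is positive semidefinite.

(b) By (a), the span of $\mathbf p$ has dimension less than $N-1\le n$. Choose a unit vector $\nu$ orthogonal to it, and choose $\zeta\in\mathbb R^N$ with $\zeta^TM\zeta<0$. Put $\mathbf z=(\zeta_1\nu,\dots,\zeta_N\nu)$. By (4),
$$\frac d{dt}D(\mathbf p+t\mathbf z)=t\;\zeta^TM(\mathbf p+t\mathbf z)\,\zeta .$$
The claim follows from the continuity of $M$. ∎

## 6. Comparing two neighboring cells

Let the points of $\mathbf p$ be distinct, and suppose that $w_{12}>0$. With the notation of Section 2, define
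$$K_\lambda=\{x:\ s(x)\ge0,\ \ v_k^\lambda(x)\ge0\ \text{ for }3\le k\le N\},\qquad h^\lambda(x)=\omega\big(|x-p_1|,\,v_0^\lambda(x)\big).$$
The polyhedron $K_\lambda$ is the part in $\mathbb E^n$ of the Voronoi cell of $p_1$ during the motion. At the two ends,
$$K_0=C_1,\qquad h^0=h_1,\qquad K_1=C_2^*,\qquad h^1(x)=h_2(x^*).$$
Also $|x-p_1|^2+v_0^\lambda(x)=(1-\lambda)|x|^2+\lambda|x^*|^2$. Hence (1) and (3) give
$$h^\lambda+|\nabla h^\lambda|\le Ce^{-c|x|^2},\qquad|\partial_\lambda h^\lambda|\le C\,|s(x)|\,e^{-c|x|^2}. \tag{5}$$

For $s\ge0$, let $\phi_\lambda(s)$ be the integral of $h^\lambda$ over the slice of $K_\lambda$ at height $s$, that is, over $\{x\in K_\lambda:s(x)=s\}$. By Prékopa's theorem $\phi_\lambda$ is log-concave. The slice at height zero is $W_{12}$ for every $\lambda$, so
$$\phi_\lambda(0)=A,\qquad\text{where }A=d\,w_{12}>0 .$$

**Lemma 5.** *For all sufficiently small $s$ and all $\lambda,\lambda'\in[0,1]$,*
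$$|\phi_\lambda(s)-A|\le Cs,\qquad|\phi_\lambda(s)-\phi_{\lambda'}(s)|\le Cs\,|\lambda-\lambda'|. \tag{6}$$

*Proof.* Write $x=y+se$ with $y\in H$. By (1), $v_k^\lambda(x)=v_k^0(y)+\kappa_k(\lambda)s$, where $\kappa_k$ is an affine function.

Suppose that $k\ge3$ and that $v_k^0$ is constant on $H$. The constant is nonnegative, since $W_{12}\neq\emptyset$. It is not zero, since $p_k\notin\{p_1,p_2\}$. So this constraint plays no role for small $s$.

Every other constraint defines a half-space of $H$. Its boundary is translated by $O(s)$ when the height goes from $0$ to $s$, and by $O(s|\lambda-\lambda'|)$ when $\lambda$ is replaced by $\lambda'$. Together with (5), this proves (6). ∎

Put
$$T_\lambda(s)=\int_s^\infty\phi_\lambda(t)\,\frac{dt}t .$$
By (6) there is a number $L(\lambda)>0$ such that
$$T_\lambda(s)=-A\log\big(sL(\lambda)\big)+o(1)\qquad\text{as }s\to0. \tag{7}$$
Consequently
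$$A\log\frac{L(0)}{L(\lambda)}=\int_0^\infty\frac{\phi_\lambda(s)-\phi_0(s)}{s}\,ds. \tag{8}$$

The convexity in the next lemma is a form of the Busemann–Ball theorem [5], [3] at the exponent zero. For that exponent see Gardner and Zhang [9] and Langharst [13]. We give the classical transport argument in full, because we need its equality case.

**Lemma 6.** *The function $L$ is convex on $[0,1]$. If it is affine, then $K_0=K_1$ and $|p_1|=|p_2|$.*

*Proof.* Let $\lambda=(1-\theta)\lambda_0+\theta\lambda_1$ with $0<\theta<1$. For $i=0,1$, the function $\phi_{\lambda_i}$ is positive and continuous on some interval $(0,\bar s_i)$ and vanishes beyond it. Here $\bar s_i=\infty$ is allowed. So $T_{\lambda_i}$ is a decreasing bijection from $(0,\bar s_i)$ onto $(0,\infty)$. Let $s_i=s_i(u)$ be its inverse, and define $s=s(u)$, $\beta_0$ and $\beta_1$ by (2). Then
$$-\frac{s_i'}{s_i}=\frac1{\phi_{\lambda_i}(s_i)},\qquad-\frac{s'}{s}=\frac{\beta_0}{\phi_{\lambda_0}(s_0)}+\frac{\beta_1}{\phi_{\lambda_1}(s_1)} .$$

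Take $x_i\in K_{\lambda_i}$ at height $s_i$, and put $x=\beta_0x_0+\beta_1x_1$. By Lemma 1, $x$ lies in $K_\lambda$ at height $s$. By Lemmas 1 and 3,
$$h^\lambda(x)\ \ge\ \omega\big(\beta_0|x_0-p_1|+\beta_1|x_1-p_1|,\ v_0^\lambda(x)\big)\ \ge\ h^{\lambda_0}(x_0)^{\beta_0}\,h^{\lambda_1}(x_1)^{\beta_1}. \tag{9}$$
Lemma 2, applied to the three slices, gives $\phi_\lambda(s)\ge\phi_{\lambda_0}(s_0)^{\beta_0}\phi_{\lambda_1}(s_1)^{\beta_1}$. By the inequality of arithmetic and geometric means,
$$\frac d{du}T_\lambda(s(u))=\phi_\lambda(s)\left(\frac{\beta_0}{\phi_{\lambda_0}(s_0)}+\frac{\beta_1}{\phi_{\lambda_1}(s_1)}\right)\ge1. \tag{10}$$
Thus $T_\lambda(s(u))-u$ is nondecreasing. It is at least $-u$, so it is nonnegative.

By (7), $1/s_i(u)=(1+o(1))\,L(\lambda_i)e^{u/A}$ as $u\to\infty$. Using (7) once more, we get
$$0\le\lim_{u\to\infty}\big(T_\lambda(s(u))-u\big)=A\log\frac{(1-\theta)L(\lambda_0)+\theta L(\lambda_1)}{L(\lambda)} .$$
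This proves that $L$ is convex.

Now suppose that $L$ is affine, and take $\lambda_0=0$, $\lambda_1=1$ and $\theta=1/2$. The limit above is zero, so (10) is an equality for every $u$. Hence $\phi_0(s_0)=\phi_1(s_1)=\phi_{1/2}(s)$.

Fix $u$. The three slices are closed convex sets of dimension $n-1$, and the weights are positive and continuous. So the equality case of Lemma 2 gives a vector $a$ with two properties. Translation by $a$ takes the slice of $K_0$ at height $s_0$ onto the slice of $K_1$ at height $s_1$. And for every $x_0$ in the first slice,
$$h^0(x_0)=h^{1/2}(x_0+\beta_1a)=h^1(x_0+a).$$
Therefore both inequalities in (9) are equalities when $x_1=x_0+a$. Since $\omega$ is strictly decreasing in its first variable, the triangle inequality used in (9) is an equality. So $a$ and $x_0-p_1$ are linearly dependent.

If $s_0\ne d/2$, the vectors $x_0-p_1$ span $\mathbb E^n$. As $n\ge2$, this forces $a=0$. Thus, for all but at most one value of $u$, we have $s_0=s_1$, the two slices coincide, and $h^0=h^1$ on them. It follows that $K_0=K_1$. Since $\omega$ is strictly decreasing in its second variable, $v_0^0=v_0^1$ on these slices. By (1), $s(p_0)=0$, which means that $|p_1|=|p_2|$. ∎

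**Lemma 7.** *If $\mathbf p$ is critical, then the right derivative of $L$ at $0$ exists and satisfies*
$$L(0)+L'(0)=\frac{m_1}{w_{12}}\,L(0).$$

*Proof.* Let $\Phi(\lambda)$ be the right side of (8). By (6), the heights $s\le\varepsilon$ contribute $O(\varepsilon)$ to $\Phi(\lambda)/\lambda$, uniformly in $\lambda$.

The other heights are governed by the integral of $h^\lambda(x)/s(x)$ over the polyhedron $K_\lambda\cap\{s(x)\ge\varepsilon\}$. For small $\varepsilon$, its bounding hyperplanes at $\lambda=0$ are distinct. So its derivative at $\lambda=0$ is the sum of one term for each moving facet and one term for the change of the weight. The bounds (5) justify the differentiation.

For $k\ge3$ we have $|\nabla v_k^0|=2|p_1-p_k|$. By (1), the facet $W_{1k}$ moves outward with normal velocity $2s(x)s(p_k)/|p_1-p_k|$. The derivative of the weight is $4s(x)s(p_0)\,\omega_v$. In both terms the factor $s(x)$ cancels against $1/s(x)$. Letting $\varepsilon\to0$, we obtain
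$$\Phi'(0)=2\sum_{k\ge3}w_{1k}\,s(p_k)-2b_1\,s(p_0).$$

Next take the inner product of the equation $\nabla_{p_1}D=0$ with $e$. By (4),
$$\sum_{j\ge2}w_{1j}\,s(p_j)-b_1\,s(p_0)+m_1\,s(p_1)=0 .$$
Since $s(p_1)=-s(p_2)=d/2$, it follows that $\Phi'(0)=d\,(w_{12}-m_1)$. By (8), $L'(0)/L(0)=-\Phi'(0)/A$, and $A=d\,w_{12}$. ∎

Lemmas 6 and 7 combine to give the inequality on which everything rests.

**Theorem 4.** *Let $\mathbf p$ be critical, and suppose that $w_{12}>0$ and $m_1,m_2\ge0$. Then*
$$m_1m_2\le w_{12}^2 .$$
*If equality holds, then $|p_1|=|p_2|$ and $C_1=C_2^*$.*

*Proof.* Interchanging $p_1$ and $p_2$ replaces $K_\lambda$ and $h^\lambda$ by the reflections of $K_{1-\lambda}$ and $h^{1-\lambda}$. So it replaces $L(\lambda)$ by $L(1-\lambda)$. Lemmas 6 and 7 therefore give
$$L(1)\ge\frac{m_1}{w_{12}}L(0),\qquad L(0)\ge\frac{m_2}{w_{12}}L(1).$$
Multiplying these proves the inequality. If $m_1m_2=w_{12}^2$, both are equalities, so $L(1)=L(0)+L'(0)$. A convex function with this property is affine, and Lemma 6 applies. ∎

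## 7. Proofs of Theorems 1 and 2

**Lemma 8.** *If $\mathbf p$ is critical and $M$ is positive semidefinite, then $\mathbf p$ is a centered simplex.*

*Proof.* Write $M_{ij}=\langle\xi_i,\xi_j\rangle$ for suitable vectors $\xi_i$. Suppose that $w_{ij}>0$. The Cauchy–Schwarz inequality gives $m_im_j\ge w_{ij}^2$, and Theorem 4 gives the reverse inequality. So $\xi_i$ and $\xi_j$ are positive multiples of the same nonzero vector.

The graph of all pairs with $w_{ij}>0$ is connected, because a generic segment from one cell to another crosses only walls of dimension $n-1$. Hence $M_{ij}=\mu_i\mu_j$ for some positive numbers $\mu_i$. In particular every $w_{ij}$ is positive, and the equality case of Theorem 4 holds for every pair. So all the norms $|p_i|$ have one value $\varrho$.

Consider the pair $p_1,p_2$ and an index $k\ge3$. Choose $x\in W_{1k}$ with $s(x)>0$. Then $v_k^0(x)=0$. Also $x\in C_1=C_2^*=K_1$, so (1) gives
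$$4s(x)s(p_k)=v_k^1(x)\ge0 .$$
Thus $s(p_k)\ge0$. Interchanging $p_1$ and $p_2$ gives $s(p_k)\le0$, so $|p_k-p_1|=|p_k-p_2|$. The same holds for any three indices, so all the distances $|p_i-p_j|$ are equal.

The Gram matrix of $\mathbf p$ now has diagonal entries $\varrho^2$ and a constant off-diagonal entry smaller than $\varrho^2$. It is singular, because (4) gives $\sum_i\mu_ip_i=0$. Therefore the off-diagonal entry is $-\varrho^2/(N-1)$. ∎

*Proof of Theorem 1.* Affinely independent points span a linear subspace of dimension at least $N-1$. So (a) follows from Lemma 4(a) and Lemma 8. Part (b) follows from Lemma 8 and Lemma 4(b).

For (c), note that $F$ is strictly increasing and $g$ is positive. So adding a new point to a finite set of centers strictly lowers the integral that defines $D$. In particular, the points of a local minimizer are distinct, since a repeated point could be moved slightly. A local minimizer is therefore critical, and by (b) it is a centered simplex.

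To see that the minimum exists, take a minimizing sequence in which each center either converges or tends to infinity. Let $S$ be the set of finite limits. By Fatou's lemma,
$$\inf D\ge\int F(\operatorname{dist}(x,S))\,g(|x|^2)\,dx ,$$
where the first factor is read as $\sup F$ if $S$ is empty. If $S$ had fewer than $N$ points, adding points would give a value of $D$ below $\inf D$. So $S$ has $N$ points, and it is a minimizer. ∎

*Proof of Theorem 2.* Extend $g$ by the value $g(0)$ to negative arguments. Let $\gamma_\varepsilon$ be the centered normal density on the line with variance $\varepsilon\le1$, and put
$$g_\varepsilon(w)=e^{-\varepsilon w}\,(g*\gamma_\varepsilon)(w).$$
By Prékopa's theorem $g_\varepsilon$ is log-concave, and it is a smooth profile. As $\varepsilon\to0$ it converges to $g$ almost everywhere, and $g_\varepsilon(w)\le Ce^{-cw}$ with constants independent of $\varepsilon$.

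Suppose that $F(t)=t^\alpha$. Let $D_\varepsilon$ be defined by $F$ and $g_\varepsilon$. Then $D_\varepsilon\to D$ uniformly on bounded sets of configurations. By Theorem 1, $D_\varepsilon$ is minimized by some $\varrho_\varepsilon\mathbf u$. The radii stay bounded as $\varepsilon\to0$, because
$$\max(\varrho_\varepsilon-1,0)^\alpha\int_{|x|\le1}g_\varepsilon(|x|^2)\,dx\le D_\varepsilon(\varrho_\varepsilon\mathbf u)\le D_\varepsilon(0,\dots,0).$$
Any limit point of $\varrho_\varepsilon\mathbf u$ minimizes $D$.

Suppose that $F$ is the indicator function of $(r,\infty)$. Let $D_\varepsilon$ be defined by $g_\varepsilon$ and the cost $F_\varepsilon(t)=\int_{-\infty}^{t-r}\gamma_\varepsilon$. For every $\mathbf p$,
$$|D_\varepsilon(\mathbf p)-D(\mathbf p)|\le\int\big|g_\varepsilon(|x|^2)-g(|x|^2)\big|\,dx+Ng(0)\int\big|F_\varepsilon(|x|)-F(|x|)\big|\,dx .$$
The right side does not depend on $\mathbf p$ and tends to zero. So Theorem 1 gives $\inf_{\mathbf p}D(\mathbf p)=\inf_{\varrho\ge0}D(\varrho\mathbf u)$. The function $D(\varrho\mathbf u)$ is continuous in $\varrho$ and tends to its supremum $\int g(|x|^2)\,dx$ as $\varrho\to\infty$. Hence the infimum is attained. ∎

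## 8. Examples and comments

Monotonicity of the density is not enough for Theorem 2. Take $N=2$ and $r=1$, and let the density be the sum of the indicator functions of $B(0,10)$ and $B(0,1/2)$. Put one center at the origin and the other at distance $2$ from it. The two unit balls have disjoint interiors, lie in $B(0,10)$, and cover $B(0,1/2)$, so they are optimal. Two unit balls with centers $\pm\varrho u_1$ overlap when $\varrho<1$, and they miss part of $B(0,1/2)$ when $\varrho\ge1$. So no centered simplex is optimal.

Affine independence cannot be dropped from Theorem 1(a). For the normal distribution and $F(t)=t^2$, the optimal three-point quantizer of the line, placed on an axis in $\mathbb E^2$, is critical. So is a centered square of suitable size in $\mathbb E^3$. Theorem 1(b) shows that both are unstable.

In Corollary 1 the best radius is found by a unimodal problem in one variable. The covered volume is $N$ times the volume of $C_1\cap B(0,R)\cap B(\varrho u_1,r)$, where $C_1$ is a fixed convex cone, and this is log-concave in $\varrho$ by Prékopa's theorem. The optimal configuration is not always unique, since small balls can be packed in many ways and large balls can cover in many ways. Our limiting argument does not decide uniqueness for the radii in between.

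Theorem 4 and Lemma 8 hold for every $N$. The bound $N\le n+1$ was needed only in Lemma 4, to find a free direction in which to move the points. For $N\ge n+2$, Lemma 8 shows that the matrix $M$ of a critical configuration is never positive semidefinite. We do not know the optimal configurations in general, even for $N=n+2$.
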